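\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nov}{Nov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\colon\thinspace}

\begin{document}
\title{On the detection of boundary bottom tangles by universal quantum invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Suzuki showed that the universal $sl_2$ invariant of a boundary bottom tangle lies in a small integral subalgebra. This condition does not characterize boundary bottom tangles, since ribbon bottom tangles satisfy it too. We prove that the universal $sl_N$ invariants, $N\geq 2$, together determine whether a bottom tangle is boundary, and whether its closure is a boundary link. As an application of the proof, we show that finite type invariants classify the string links whose groups are free.

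\section{Introduction}
A ribbon Hopf algebra gives rise to a \textit{universal invariant} of tangles, from which all its Reshetikhin--Turaev invariants can be recovered. Habiro \cite{H1} studied these invariants for \textit{bottom tangles}, which are unions of arcs in a cube, each arc having two adjacent endpoints on the bottom face. One aim of this theory is to read topological properties of a tangle from its universal invariant.

A basic test case is the property of being \textit{boundary}, which means that the components bound disjoint Seifert surfaces. Several necessary conditions are known. Habegger and Masbaum \cite{HM} identified the tree part of the Kontsevich integral with the Milnor invariants, so this part is trivial for boundary tangles; see \cite{MS} for the $sl_2$ counterpart. Garoufalidis and Kricker \cite{GK} proved that the Kontsevich integral of a boundary link has a rational form. Suzuki proved the following, which for boundary tangles sharpens a conjecture of Habiro \cite{H2}.

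\begin{theorem}[Suzuki \cite{S1,S2}]\label{suzuki}
If an $n$-component bottom tangle with $0$-framing is boundary or ribbon, then its universal $sl_2$ invariant lies in the subalgebra $(\bar U_q^{\mathrm{ev}})\,\hat{}^{\;\hat\otimes n}$ of $U_h(sl_2)^{\hat\otimes n}$.
\end{theorem}

Thus the condition in Theorem \ref{suzuki} cannot separate boundary tangles from ribbon tangles, and neither can the Milnor invariants. This leaves the question of whether quantum invariants see the boundary property at all, beyond its consequences for Milnor invariants. In this paper we show that they determine it completely.

\subsection{Main result}
Let $J_T^{sl_N}\in U_h(sl_N)^{\hat\otimes n}$ be the universal $sl_N$ invariant of an $n$-component bottom tangle $T$. Throughout, each component has framing $0$. An $n$-component link is a \textit{homology boundary link} if its group maps onto a free group of rank $n$.

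\begin{theorem}\label{main}
Let $T$ and $T'$ be $n$-component bottom tangles such that $J_T^{sl_N}=J_{T'}^{sl_N}$ for all $N\geq 2$.
\begin{itemize}
\item[\rm(i)] If $T'$ is boundary, then $T$ is boundary.
\item[\rm(ii)] If the closure of $T'$ is a boundary link, then so is the closure of $T$. The same holds for homology boundary links.
\end{itemize}
\end{theorem}

The proof gives a criterion which does not refer to a second tangle. In Section \ref{deft} we define a power series $\tau_N(T)$ in the entries of $n$ matrices of size $N$. It is the Reidemeister torsion of the exterior of $T$ at the universal deformation of the trivial $N$-dimensional representation. Its coefficients are finite type invariants.

\begin{theorem}\label{crit}
A bottom tangle $T$ is boundary if and only if its Milnor invariants vanish and, for every $N\geq1$, the series $\tau_N(T)$ is the expansion of a rational function.
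\end{theorem}

The ``only if'' part is easy. It is the classical shadow of the rationality in \cite{GK}; compare \cite{GL}. The content of Theorem \ref{crit} is that rationality produces the Seifert surfaces.

\begin{remark}
Our proof uses all $N$, and it uses invariants of tangles. We do not know whether $N=2$ suffices, nor whether the invariants of a closed link determine if it is a boundary link.
\end{remark}

\subsection{Application to finite type invariants}
Bottom tangles correspond bijectively to string links \cite[Section 13]{H1}. Kohno \cite{Ko} and Bar-Natan \cite{B2} proved that finite type invariants classify pure braids. Whether they classify string links is a well-known problem. Let $G_T$ be the fundamental group of the exterior of $T$, with meridians $x_i$ and longitudes $\lambda_i$. Finite type invariants are taken with rational values.

\begin{theorem}\label{ft}
Let $T$ and $T'$ be $n$-component string links with the same finite type invariants. Let $\pi'\co G_{T'}\to F'$ be an epimorphism onto a free group of rank $n$. Then there is an epimorphism $\pi\co G_T\to F'$ which agrees with $\pi'$ on all $x_i$ and $\lambda_i$.
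\end{theorem}

\begin{corollary}\label{free}
Two string links whose groups are free are isotopic if and only if they have the same finite type invariants.
\end{corollary}

Besides pure braids, this covers every string link whose strands can be pushed simultaneously into the boundary of the cube.

\subsection{Examples}
Let $S$ be a $2$-component string link which is a rational tangle but not a braid. Let $T$ be the product of $S$ with its reflection in a horizontal plane. Then $T$ is concordant to the trivial string link and its closure is a trivial link. So its Milnor invariants vanish, and Theorem \ref{suzuki} applies to it. Folding the exterior gives an epimorphism of $G_T$ onto the free group $G_S$ of rank $2$. The meridians $x_1,x_2$ do not generate $G_S$, since the exterior of $S$ is not a product. It follows from Lemmas \ref{bd} and \ref{stall} that $T$ is not boundary. By Theorem \ref{main}, no boundary tangle has the same universal $sl_N$ invariants as $T$.

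Hillman \cite{Hi} found a ribbon link which is not a homology boundary link. Theorem \ref{main} distinguishes every bottom tangle with this closure from every bottom tangle whose closure is a homology boundary link.

\subsection{Organization of paper}
Section \ref{prel} collects facts about tangles, their groups and the Kontsevich integral. In Section \ref{tors} we show that quantum invariants determine the torsion, and we state the group-theoretic result behind our theorems, Proposition \ref{rigid}. Section \ref{proof} proves that proposition. Section \ref{last} deduces the results above.

\section{Preliminaries}\label{prel}
\subsection{Bottom tangles and boundary bottom tangles}
The bijection between bottom tangles and string links moves one endpoint of each component to the top face. It preserves exteriors and closures, and it is compatible with crossing changes. We identify the two kinds of tangles by it, and from now on we draw $T$ as a string link.

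Let $E_T$ be the exterior of $T$. Let $R_T\subset\partial E_T$ be the disc with $n$ holes in the face where the strands start. With a base point in front of the diagram, $F=\pi_1(R_T)$ is free on the meridians $x_1,\ldots,x_n$. The framing identifies $\partial E_T$ with the boundary of the exterior of the trivial tangle. The group $\pi_1(\partial E_T)$ is generated by the $x_i$ and the longitudes $\lambda_i$.

\begin{lemma}\label{bd}
The tangle $T$ is boundary if and only if there is a homomorphism $G_T\to F$ with $x_i\mapsto x_i$ and $\lambda_i\mapsto1$ for all $i$.
\end{lemma}
\begin{proof}
The standard Seifert discs of the trivial tangle define a map from $\partial E_T$ to a wedge of $n$ circles. Since the wedge is aspherical, the homomorphism exists exactly when this map extends over $E_T$. Disjoint Seifert surfaces give an extension by the Pontryagin--Thom construction. Conversely, given an extension, take the preimages of regular values, one on each circle, and discard closed components.
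\end{proof}

Likewise, a link is a boundary link if and only if its group maps onto a free group in such a way that some choice of meridians goes to a basis \cite{Sm,Gu}. The group of the closure $\cl(T)$ is the quotient of $G_T$ by the relations $[x_i,\lambda_i]=1$.

\subsection{Balanced extensions of free groups}
Fix a prime $p$. Let $F$ be a free group with basis $x_1,\ldots,x_n$, and let
\[
G=\langle x_1,\ldots,x_n,y_1,\ldots,y_m\mid r_1,\ldots,r_m\rangle .
\]
Let $A=(\partial r_i/\partial y_k)$ and $B=(\partial r_i/\partial x_k)$ be the matrices of Fox derivatives, with entries in $\Z G$. Let $\varepsilon$ be the augmentation. We call $(G,F)$, with this presentation, a \textit{balanced extension} if $\det\varepsilon(A)$ is prime to $p$.

Write $x-1$ and $y-1$ for the columns $(x_k-1)_k$ and $(y_k-1)_k$. The fundamental formula of Fox calculus reads
\begin{equation}\label{fox}
A(y-1)+B(x-1)=0 .
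\end{equation}
If $W$ is a $G$-module, a $1$-cocycle on $F$ is given by an arbitrary column $u\in W^n$ of values on the $x_k$. It extends to $G$ if and only if
\begin{equation}\label{coc}
Av+Bu=0\quad\text{for some } v\in W^m .
\end{equation}

Let $\hat F$ be the pro-$p$ completion of $F$. It contains $F$.

\begin{lemma}\label{stall}
Let $(G,F)$ be a balanced extension.
\begin{itemize}
\item[\rm(i)] The map $F\to G$ induces an isomorphism of pro-$p$ completions. In particular, the inclusion $F\subset\hat F$ extends uniquely to a homomorphism $j\co G\to\hat F$.
\item[\rm(ii)] If $\Phi$ is a finite $p$-group quotient of $G$, then the determinant of $A$ in the regular representation of $\Phi$ is prime to $p$.
\end{itemize}
\end{lemma}
\begin{proof}
The presentation complex has no mod $p$ homology relative to the wedge of the circles $x_k$. Hence $F\to G$ is an isomorphism on $H_1(\,\cdot\,;\mathbb{F}_p)$, and $H_2(G;\mathbb{F}_p)=0$. So (i) follows from Stallings' theorem \cite{St}. For (ii), the ring $\mathbb{F}_p[\Phi]$ is local and $A$ is invertible over its residue field.
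\end{proof}

A \textit{$p$-adic representation} of $G$ is the composite of $j$ with a continuous homomorphism $\hat F\to\GL_N(K)$, where $K$ is a finite extension of $\Q_p$. Equivalently, it is a representation whose image lies in a pro-$p$ subgroup of $\GL_N(K)$. Tensor products and duals of $p$-adic representations are $p$-adic.

We use the following form of the Wirtinger presentation of $G_T$. The generators are the edges of the underlying $4$-valent graph of a diagram, and the initial edges are the $x_i$. At a crossing, let the incoming edges $a,b$ continue as $a',b'$. The two relators are
\begin{equation}\label{wirt}
b^sab^{-s}a'^{-1},\qquad a^tba^{-t}b'^{-1},
\end{equation}
where $(s,t)=(\pm1,0)$ if $a$ passes under $b$, and $(s,t)=(0,\pm1)$ otherwise. Ordering the edges along the strands makes $\varepsilon(A)$ triangular with diagonal entries $-1$. So $(G_T,F)$ is a balanced extension.

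The Milnor invariants of $T$ are the coefficients of the Magnus expansions of the $j(\lambda_i)$, and they determine these elements. They are finite type invariants \cite{B1,Li}. We call $T$ \textit{Milnor-trivial} if $j(\lambda_i)=1$ for all $i$.

\subsection{Kontsevich integral and universal $sl_N$ invariants}
Write $T\sim T'$ if, for every $N\geq2$ and every coloring by finite dimensional $U_h(sl_N)$-modules, the Reshetikhin--Turaev operators of $T$ and $T'$ agree. The hypothesis of Theorem \ref{main} implies $T\sim T'$.

Let $\mathcal B(n)$ be the completed $\Q$-vector space of uni-trivalent Jacobi diagrams with legs colored by $1,\ldots,n$, modulo the AS and IHX relations. It is an algebra under disjoint union. Let $Z(T)\in\mathcal B(n)$ be the Kontsevich integral of $T$, transported by the PBW isomorphism. Since it is group-like, we can write
\[
Z(T)=\exp\big(c_0(T)+c_1(T)+c_2(T)+\cdots\big),
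\]
where $c_b(T)$ is a series of connected diagrams with first Betti number $b$. Such a diagram of degree $k$ has $k+1-b$ legs. We use three known facts.
\begin{itemize}
\item[(K1)] Every finite type invariant of degree $\leq d$ is a linear function of the part of $Z$ of degree $\leq d$. Deleting the $i$th strand corresponds to setting to zero all diagrams with a leg colored $i$. See \cite{LM,HM}.
\item[(K2)] We have $c_0(T)=0$ if and only if $T$ is Milnor-trivial \cite{HM}.
\item[(K3)] Let $W_N$ be the $sl_N$ weight system. It is an algebra map which sends a diagram of degree $k$ with $l$ legs to $h^k$ times a homogeneous polynomial of degree $l$ on $(sl_N)^n$. If $T\sim T'$, then $W_NZ(T)=W_NZ(T')$. Indeed, by Drinfeld's equivalence of ribbon categories, the operators defined by $W_NZ(T)$ and by $U_h(sl_N)$ are conjugate by isomorphisms independent of $T$. See \cite{LM} and \cite[Chapter XX]{Ka}.
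\end{itemize}

\section{Torsion of bottom tangles}\label{tors}
\subsection{Definition}\label{deft}
Let $\xi_1,\ldots,\xi_n$ be $N\times N$ matrices of independent variables, and let $\Z[[\xi]]$ be the ring of power series in their entries. There is a unique representation
\[
\rho_N\co G_T\to\GL_N(\Z[[\xi]]),\qquad \rho_N(x_i)=1+\xi_i,
\]
which is trivial at $\xi=0$. To see this, write the first relation of (\ref{wirt}) as
\begin{equation}\label{rec}
a'-1=b^s(a-1)b^{-s}.
\end{equation}
It determines the part of $a'$ of degree $d$ from the parts of $a$ of degree $\leq d$ and of $b$ of degree $<d$. So one can solve by induction on the degree and along the strands.

The series $\det\rho_N(A)$ is the Reidemeister torsion of $(E_T,R_T)$ with coefficients in $\rho_N$; compare \cite{KLW}. It is therefore an invariant of $T$ up to sign and powers of the $\det(1+\xi_i)$. Since the linear part of $\rho_N(g)$ is an integral combination of the $\xi_i$, we have
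\[
\det\rho_N(A)=\pm\Big(1+\sum_i k_i\tr\xi_i+\text{terms of degree}\geq2\Big)
\]
with integers $k_i$. We define the invariant
\[
\tau_N(T)=\pm\det\rho_N(A)\prod_i\det(1+\xi_i)^{-k_i}\in\Z[[\xi]],
\]
where the sign makes the constant term $1$. It has no linear term.

\begin{lemma}\label{spec}
Let $\rho$ be a continuous representation of $\hat F$ over a finite extension $K$ of $\Q_p$, of dimension $N$. After extending $K$ and conjugating, we have $\rho(x_i)=1+\xi_i^0$ with all entries of $\xi_i^0$ of absolute value $<1$. In this case, for every $T$,
\[
\det(\rho j)(A)=\pm\,\tau_N(T)(\xi^0)\prod_i\det\rho(x_i)^{k_i}.
\]
\end{lemma}
\begin{proof}
The image of $\rho$ is pro-$p$. So it preserves a lattice, and in a suitable basis it is upper unitriangular modulo a uniformizer $\varpi$. Conjugation by a diagonal matrix with entries $1,\varpi^{-1/N},\ldots,\varpi^{-(N-1)/N}$ makes it trivial modulo $\varpi^{1/N}$. The specialization of $\rho_N$ at $\xi^0$ then has image in a pro-$p$ group and agrees with $\rho$ on $F$. Hence it equals $\rho j$.
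\end{proof}

\subsection{Torsion and finite type invariants}
The next lemma is analogous to the finiteness properties of the noncommutative torsion of homology cylinders \cite{NSS}.

\begin{lemma}\label{fin}
The part of $\log\tau_N(T)$ of degree $d$ is a finite type invariant of degree $\leq d$.
\end{lemma}
\begin{proof}
Fix the underlying graph of a diagram. Regard the exponents $s,t$ at all crossings as independent parameters, with $b^s=\sum_k\binom sk(b-1)^k$. Let $\Lambda_k$ be the set of series in $\xi$ whose part of degree $d$ is a polynomial of degree $\leq d+k$ in the parameters, for every $d$. Then $\Lambda_k\Lambda_l\subset\Lambda_{k+l}$.

If $b-1$ has entries in $\Lambda_{-1}$, then $b^s$ has entries in $\Lambda_0$, and
\[
\frac{b^s-1}{b-1}=\sum_{k\geq0}\binom s{k+1}(b-1)^k
\]
has entries in $\Lambda_1$. By induction, (\ref{rec}) shows that $a-1$ has entries in $\Lambda_{-1}$ for every edge $a$. The Fox derivatives of the first relator in (\ref{wirt}) with respect to $a,a',b$ are
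\[
b^s,\qquad -1,\qquad (1-a')\,\frac{b^s-1}{b-1},
\]
and similarly for the second relator. They have entries in $\Lambda_0$, with constant terms independent of the parameters. Hence $\log(\pm\det\rho_N(A))\in\Lambda_0$. In particular the $k_i$ have degree $\leq1$ in the parameters, so $\log\tau_N\in\Lambda_0$.

A crossing change alters only the parameters at that crossing. The alternating sum over $d+1$ crossing changes therefore annihilates every polynomial of degree $\leq d$.
\end{proof}

We need two operations on string links. For $\mathbf k=(k_1,\ldots,k_n)$ with $k_i\geq0$, let $T^{\mathbf k}$ be obtained by replacing the $i$th strand with $k_i$ parallel copies. For $S\subset\{1,\ldots,n\}$, let $T_S$ be obtained by replacing each strand outside $S$ with a vertical strand which passes behind the strands in $S$. Both operations preserve Milnor-triviality and the relation $\sim$. For $T^{\mathbf k}$ this is because cabling corresponds to tensor products of colors. For $T_S$, note that it is conjugate, by a fixed braid, to the split union of a sublink of $T$ and a trivial string link.

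\begin{lemma}\label{cable}
\begin{itemize}
\item[\rm(i)] The series $\tau_N(T^{\mathbf k})$ is obtained from $\tau_N(T)$ by the substitution $1+\xi_i\mapsto(1+\xi_{i1})\cdots(1+\xi_{ik_i})$.
\item[\rm(ii)] The series $\tau_N(T_S)$ does not involve $\xi_i$ for $i\notin S$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The exterior of $T^{\mathbf k}$ is obtained from $E_T$ by gluing pieces $P_i\times[0,1]$ along vertical annuli, where $P_i$ is a disc with $k_i$ holes. These pieces and annuli have trivial torsion relative to their starting faces. The claim follows from the multiplicativity of torsion and the uniqueness of $\rho_N$.

(ii) The relations for the strands in $S$ do not involve the other strands. So $A$ is block triangular, and the block of the other strands is triangular with diagonal entries $-1$.
\end{proof}

\subsection{Torsion and the universal $sl_N$ invariants}
\begin{lemma}\label{loops}
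If $T\sim T'$, then $c_0(T)=c_0(T')$ and $c_1(T)=c_1(T')$.
\end{lemma}
\begin{proof}
Take logarithms in (K3), and separate terms by their degree in $h$ and their polynomial degree. This gives $W_Nc_b(T)=W_Nc_b(T')$ for all $b$ and $N$. It remains to show that, for $b=0,1$ and in a fixed degree, $W_N$ is injective when $N$ is large.

We use that the traces of the cyclic words of length $\geq2$ in generic traceless matrices $\xi_i$ satisfy no relations in a range of degrees which grows with $N$ \cite{Pr}.

Root a tree at a leg of color $i$, and let $L$ be the resulting Lie monomial. Up to normalization, $W_N$ sends the tree to $\tr(\xi_iL(\xi))$. The cyclic derivatives of this combination of cyclic words give the sum of all rootings of the tree. Forgetting the root gives back the tree multiplied by its number of legs. This proves injectivity for $b=0$.

For $b=1$, the IHX relation reduces every diagram to wheels. A wheel is described by a cyclic word $w=i_1\cdots i_k$ with $k\geq2$. The AS relation gives $w=(-1)^k\bar w$, where $\bar w$ is the reversed word. Up to normalization, its image is
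\[
\tr(\ad\xi_{i_1}\cdots\ad\xi_{i_k})=N\big(\tr w(\xi)+(-1)^k\tr\bar w(\xi)\big)+\text{products of two traces}.
\]
The terms with one trace thus recover $w+(-1)^k\bar w$, which equals $2w$ in $\mathcal B(n)$.
\end{proof}

The following argument adapts the use of cabling in the proof of the Melvin--Morton--Rozansky conjecture by Bar-Natan and Garoufalidis \cite{BG}.

\begin{proposition}\label{sl}
Suppose that $T\sim T'$ and that $T'$ is Milnor-trivial. Then $T$ is Milnor-trivial, and $\tau_N(T)=\tau_N(T')$ for all $N\geq1$.
\end{proposition}
\begin{proof}
The first assertion follows from Lemma \ref{loops} and (K2). Fix $N$. For a string link $L$ with $d\geq2$ strands, let $f(L)$ be the part of $\log\tau_N(L)$ which is linear in each of $\xi_1,\ldots,\xi_d$. We claim that $f(L)=f(L')$ whenever $L\sim L'$ are Milnor-trivial.

By Lemma \ref{fin} and (K1), we have $f=w\circ Z$ for a linear map $w$ which vanishes in degrees $>d$. By Lemma \ref{cable} (ii), we have $f(L_S)=0$ for every proper subset $S$. Hence
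\[
f(L)=w(\Sigma),\qquad\Sigma=\sum_{S\subset\{1,\ldots,d\}}(-1)^{d-|S|}Z(L_S).
\]
For $i\notin S$, deleting the $i$th strand from $L_S$ and from $L_{S\cup\{i\}}$ gives the same string link. By (K1), $\Sigma$ is therefore a series of diagrams in which all $d$ colors occur. By (K2), these diagrams have no tree components.

A diagram without tree components has at most as many legs as its degree, with equality only if every component has first Betti number $1$. So the part of $\Sigma$ of degree $\leq d$ is determined by the series $c_1(L_S)$. Since $L_S\sim L'_S$, Lemma \ref{loops} proves the claim.

Now suppose that $\log\tau_N(T)-\log\tau_N(T')$ is not zero, and let $d\geq2$ be its lowest degree. Choose a nonzero component of multidegree $\mathbf k$ in $\xi_1,\ldots,\xi_n$, with $k_1+\cdots+k_n=d$. By Lemma \ref{cable} (i), $f(T^{\mathbf k})-f(T'^{\mathbf k})$ is the full polarization of this component. It is not zero, which contradicts the claim.
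\end{proof}

\subsection{Outline of the proof of Theorem \ref{main}}
We say that a balanced extension $(G,F)$ has \textit{rational torsion} if the following holds for every $N$. There is a rational function $R_N$ on $\Hom(F,\GL_N)=\GL_N^n$, defined over $\Q$, such that for every $N$-dimensional $p$-adic representation $\rho$ of $G$ the function $R_N$ is regular at $\rho|_F$ and
\[
\det\rho(A)=R_N(\rho|_F).
\]
In view of Proposition \ref{sl} and Lemma \ref{bd}, our main task is to prove the following.

\begin{proposition}\label{rigid}
If a balanced extension $(G,F)$ has rational torsion, then $j(G)=F$. In particular, $F$ is a retract of $G$.
\end{proposition}

The proof has three steps. First, rationality implies that a generic representation of $F$ has exactly one extension in a distinguished component of the representation variety of $G$. Second, by Galois descent, this extension takes values in a division algebra whenever the given representation does. Division algebras over $\Q_\ell$ then show that certain cocycles have no poles. Third, a theorem of Kielak turns the absence of poles, in all finite $p$-covers, into an identity in the group ring.

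The last step follows the pattern of the fibering theorems of Agol \cite{Ag}, Friedl and Vidussi \cite{FV}, and Kielak \cite{Ki}. Representation varieties were used to prove a related rigidity property of free groups by Jaikin-Zapirain and Lubotzky \cite{JL}. Their hypothesis is that an inclusion induces an isomorphism of profinite completions.

\section{Proof of Proposition \ref{rigid}}\label{proof}
In this section, $(G,F)$ is a balanced extension with rational torsion.

\subsection{Finite covers}
Let $H$ be an open normal subgroup of $\hat F$ of index $d$. Set $G_H=j^{-1}(H)$ and $F_H=F\cap H$. Then $G=F\,G_H$, and $H$ is the pro-$p$ completion of the free group $F_H$.

Choose a Schreier transversal $\mathcal T$ for $F_H$ in $F$. It is also a transversal for $G_H$ in $G$. Define a ring homomorphism $\iota\co\Z G\to M_d(\Z G_H)$ as follows. For $g\in G$ and $s,s'\in\mathcal T$, the $(s,s')$ entry of $\iota(g)$ is $sgs'^{-1}$ if this lies in $G_H$, and $0$ otherwise.

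\begin{lemma}\label{cover}
The pair $(G_H,F_H)$ is a balanced extension with matrix $\iota(A)$, and it has rational torsion.
\end{lemma}
\begin{proof}
The Reidemeister--Schreier presentation of $G_H$ has as generators a basis of $F_H$ and $md$ further elements, indexed by the pairs $(s,y_k)$. Its relators are the $md$ elements $sr_is^{-1}$. The matrix of Fox derivatives with respect to the further generators is $\iota(A)$. By Lemma \ref{stall} (ii), $\det\varepsilon(\iota(A))$ is prime to $p$.

For a representation $\rho$ of $G_H$, we have $\rho\circ\iota=\Ind\rho$. Induction takes $p$-adic representations to $p$-adic representations. It commutes with restriction to the free groups, where it is a morphism of varieties defined over $\Q$. So the functions $R_{Nd}\circ\Ind$ have the required property.
\end{proof}

\subsection{Uniqueness of extensions}
Fix $N$. The $\Q$-scheme $\Hom(G,\GL_N)$ is cut out in $\GL_N^{n+m}$ by the equations $r_i=1$. At the trivial representation, their Jacobian with respect to the $y_k$ is $\varepsilon(A)\otimes1$, which is invertible over $\Q$. So the restriction map $\Hom(G,\GL_N)\to\GL_N^n$ is \'etale there.

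Hence exactly one irreducible component $Y$ passes through the trivial representation. It is geometrically irreducible, defined over $\Q$ and invariant under conjugation, and it dominates $\GL_N^n$.

\begin{lemma}\label{unique}
There is a nonempty Zariski open set $U\subset\GL_N^n$ such that each point of $U$, over any algebraically closed field of characteristic $0$, has exactly one preimage in $Y$.
\end{lemma}
\begin{proof}
The points of $Y(\Q_p)$ close to the trivial representation have image in $1+pM_N(\Z_p)$, so they are $p$-adic representations. They are Zariski dense in $Y$, since the trivial representation is a smooth point. Set $R=R_{N^2}$. By density, the identity
\begin{equation}\label{tensor}
\det(\rho_1\otimes\rho_2^*)(A)=R\big((\rho_1\otimes\rho_2^*)|_F\big)
\end{equation}
holds for all $\rho_1,\rho_2\in Y$ such that $R$ is regular at $(\rho_1\otimes\rho_2^*)|_F$.

Let $U_0$ be the set of $\sigma\in\GL_N^n$ such that $R$ is regular and nonzero at $\sigma\otimes\sigma^*$. It is open, and it contains the trivial representation. Suppose that $\rho_1,\rho_2\in Y$ both restrict to $\sigma\in U_0$. Realize $\rho_1\otimes\rho_2^*$ on the space $W$ of $N\times N$ matrices by
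\[
g\cdot w=\rho_1(g)\,w\,\rho_2(g)^{-1}.
\]
By (\ref{tensor}), $A$ acts invertibly on $W^m$. The identity matrix $I\in W$ is fixed by $F$. Applying (\ref{fox}) to $I$ gives $A(y-1)I=0$. Hence every $y_k$ fixes $I$, which means that $\rho_1=\rho_2$.

Finally, let $U$ be a nonempty open subset of $U_0$ contained in the image of $Y$.
\end{proof}

\subsection{Division algebras}
For a prime $\ell$ and $N\geq1$, set
\[
M_{\ell,N}=\Z/(\ell^N-1)\rtimes\Z,
\]
where the generator of $\Z$ acts as multiplication by $\ell$.

\begin{lemma}\label{div}
Every homomorphism $F\to M_{\ell,N}$ extends to $G$.
\end{lemma}
\begin{proof}
Let $D$ be the central division algebra of degree $N$ over $\Q_\ell$ generated by the unramified extension of degree $N$ and an element $\Pi$. Here $\Pi^N=\ell$, and conjugation by $\Pi$ induces the Frobenius automorphism \cite[\S14]{Re}. Let $\mathcal O$ be its maximal order. The subgroup $1+\Pi\mathcal O$ is open and normal in $D^\times$, and
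\[
D^\times/(1+\Pi\mathcal O)\cong\mathbb F_{\ell^N}^\times\rtimes\langle\Pi\rangle\cong M_{\ell,N}.
\]
Fix an isomorphism $D\otimes\bar\Q_\ell\cong M_N(\bar\Q_\ell)$.

The lifts to $D^\times$ of a given homomorphism $F\to M_{\ell,N}$ form a nonempty $\ell$-adically open subset of $D^n$. This subset is Zariski dense in $M_N(\bar\Q_\ell)^n$. So some lift $\sigma$ lies in the set $U$ of Lemma \ref{unique}. Let $\rho\in Y(\bar\Q_\ell)$ be its unique preimage.

Let $\mathrm{Gal}(\bar\Q_\ell/\Q_\ell)$ act on $D\otimes\bar\Q_\ell$ through the second factor. By the Skolem--Noether theorem, each element acts on matrices as the entrywise action followed by a conjugation. So this action preserves $Y(\bar\Q_\ell)$. It fixes $\sigma$, and hence it fixes $\rho$. Thus $\rho(G)\subset D^\times$, and the reduction of $\rho$ modulo $1+\Pi\mathcal O$ is the desired extension.
\end{proof}

\subsection{Absence of poles}
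\begin{lemma}\label{poles}
Let $\varphi\co G\to\Z$ be a homomorphism, and let $g\in G$ act on $\Q[t^{\pm1}]$ as multiplication by $t^{\varphi(g)}$. Then every $1$-cocycle $F\to\Q[t^{\pm1}]$ extends to $G$.
\end{lemma}
\begin{proof}
Let $A(t)$ and $B(t)$ be the images of $A$ and $B$ over $\Z[t^{\pm1}]$. Since $\det A(1)\neq0$, the matrix $z(t)=-A(t)^{-1}B(t)$ is defined over $\Q(t)$. Also, $\varphi$ is the only homomorphism $G\to\Z$ extending $\varphi|_F$. By (\ref{coc}), we must show that $z(t)$ has entries in $\Q[t^{\pm1}]$.

Let $\ell$ be a prime with $\det A(\ell)\neq0$, and let $u\in\Z^n$. Apply Lemma \ref{div} to the homomorphism $x_k\mapsto(u_k,\varphi(x_k))$. The second component of the extension is $\varphi$, and the first is a cocycle. So the system
\[
A(\ell)v+B(\ell)u=0
\]
is solvable modulo $\ell^N-1$ for every $N$. Every integer prime to $\ell$ divides some $\ell^N-1$. Hence the system is solvable over $\Z_{\ell'}$ for every prime $\ell'\neq\ell$. It follows that $z(\ell)$ has entries in $\Z[1/\ell]$.

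Write an entry of $z(t)$ as $b/a$, where $a\in\Z[t]$ and $b\in\Z[t^{\pm1}]$ are coprime over $\Q$, and $a(0)\neq0$. The ideal $(a,b)$ of $\Z[t^{\pm1}]$ contains an integer $c\neq0$. Then $c/a(\ell)\in\Z[1/\ell]$ for all large primes $\ell$. For such $\ell$ the integer $a(\ell)$ is prime to $\ell$, so it divides $c$. Therefore $a$ is constant.
\end{proof}

\begin{lemma}\label{poles2}
Let $\varphi\co G\to\Z$ be a homomorphism, and let $\Phi=\hat F/H$ with $H$ open and normal. Let $\bar A,\bar B$ be the images of $A,B$ in $W=\Q[\Phi][t^{\pm1}]$ under $g\mapsto\bar g\,t^{\varphi(g)}$. Then $\bar AX+\bar B=0$ for some matrix $X$ over $W$.
\end{lemma}
\begin{proof}
By Lemma \ref{cover}, we may apply Lemma \ref{poles} to $(G_H,F_H)$ and $\varphi|_{G_H}$. So the restriction
\[
H^1(G_H;\Q[t^{\pm1}])\to H^1(F_H;\Q[t^{\pm1}])
\]
is surjective. The $G$-module $W$ is coinduced from the $G_H$-module $\Q[t^{\pm1}]$. Since $G=F\,G_H$, the same holds for $F$ and $F_H$. By Shapiro's lemma, $H^1(G;W)\to H^1(F;W)$ is surjective.

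Coboundaries always extend, so every cocycle $F\to W$ extends to $G$. Now use (\ref{coc}), with $u$ running through the standard basis of $W^n$.
\end{proof}

\subsection{Novikov rings}
For a group $\Gamma$ and $\varphi\in H^1(\Gamma;\mathbb R)$, the Novikov ring $\Nov(\Gamma,\varphi)$ consists of the formal sums $\sum a_gg$, with $a_g\in\Q$, which have finitely many nonzero terms with $\varphi(g)\leq C$ for each $C$.

An \textit{RFRS chain} is a descending sequence $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ of normal subgroups of finite index, with trivial intersection, such that $\Gamma_{i+1}$ contains the kernel of $\Gamma_i\to H_1(\Gamma_i;\Q)$.

\begin{theorem}[Kielak {\cite[Theorem 5.2]{Ki}}]\label{kielak}
Let $\Gamma$ be a finitely generated group with an RFRS chain $(\Gamma_i)$. Let $C$ be a finite complex of finitely generated free $\Q\Gamma$-modules whose $L^2$-Betti numbers vanish. Then there are an index $k$ and a nonempty open set $V=-V\subset H^1(\Gamma_k;\mathbb R)$ such that $\Nov(\Gamma_k,\varphi)\otimes_{\Q\Gamma_k}C$ is acyclic for all $\varphi\in V$.
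\end{theorem}

The statement in \cite{Ki} speaks of a subgroup of finite index. The subgroup constructed there is a term of the chain fixed at the outset, and this is the form we use.

\begin{proof}[Proof of Proposition \ref{rigid}]
Set $\Gamma=j(G)$, and regard $A$ and $B$ as matrices over $\Z\Gamma$. Let $H_0=\hat F$, let $H_{i+1}$ be the Frattini subgroup of $H_i$, and set $\Gamma_i=\Gamma\cap H_i$. Each $H_i$ is a free pro-$p$ group of finite rank, so its abelianization is torsion-free. Hence the kernel of $\Gamma_i\to H_1(\Gamma_i;\Q)$ lies in $\overline{[H_i,H_i]}\subset H_{i+1}$. Thus $(\Gamma_i)$ is an RFRS chain.

By Lemma \ref{stall} (ii), $A$ is invertible over each $\Q[\Gamma/\Gamma_i]$. By L\"uck's approximation theorem \cite{Lu}, the two-term complex given by $A$ has vanishing $L^2$-Betti numbers. Apply Theorem \ref{kielak}, choose a rational point of $V$, and rescale it. We obtain $k$ and a homomorphism $\varphi\co\Gamma_k\to\Z$ such that the matrix $\iota(A)$ for $H=H_k$ is invertible over both rings $\Nov(\Gamma_k,\pm\varphi)$.

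Since $G=F\,G_H$, it is enough to prove $j(G_H)=F_H$. By Lemma \ref{cover}, we may therefore replace $(G,F)$ with $(G_H,F_H)$. So we assume that $A$ is invertible over both rings $\Nov(\Gamma,\pm\varphi)$, for some $\varphi\co\Gamma\to\Z$.

Let $z^\pm=-A^{-1}B$, computed over $\Nov(\Gamma,\pm\varphi)$. Write $z^\pm=\sum_{e\in\Z}z^\pm_e$, where $z_e^\pm$ is supported on $\varphi^{-1}(e)$. Each $z_e^\pm$ is a matrix over $\Q\Gamma$. We have $z^+_e=0$ for $e\ll0$, and $z^-_e=0$ for $e\gg0$.

Let $\Phi$ be a finite continuous quotient of $\hat F$. The map $g\mapsto\bar g\,t^{\varphi(g)}$ extends to ring homomorphisms
\[
\Nov(\Gamma,\varphi)\to\Q[\Phi]((t)),\qquad\Nov(\Gamma,-\varphi)\to\Q[\Phi]((t^{-1})).
\]
The matrix $\bar A$ is invertible over both targets. So the images of $z^+$ and $z^-$ both equal the matrix $X$ of Lemma \ref{poles2}. Hence $z^+_e$ and $z^-_e$ have the same image over $\Q[\Phi]$, for every $e$ and every $\Phi$. These quotients separate the elements of $\Gamma$, so $z^+_e=z^-_e$. It follows that $z=z^+=z^-$ is a matrix over $\Q\Gamma$.

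Multiplying (\ref{fox}) by $A^{-1}$ now gives
\[
y-1=z\,(x-1)\quad\text{over }\Q\Gamma.
\]
Apply this identity to the coset $F$ in the permutation module $\Q[\Gamma/F]$. The right hand side gives zero. So every $j(y_k)$ fixes this coset, and $\Gamma=F$.
\end{proof}

\section{Proofs of the main results}\label{last}
\subsection{Proof of Theorem \ref{crit}}
Suppose that $T$ is boundary. The retraction $G_T\to F$ of Lemma \ref{bd} is $j$, so $T$ is Milnor-trivial. By uniqueness, $\rho_N$ factors through this retraction. Hence $\tau_N(T)$ is a polynomial in the entries of the matrices $(1+\xi_i)^{\pm1}$.

Conversely, suppose that $\tau_N(T)=P/Q$ with $P,Q\in\Q[\xi]$ coprime. Let $\xi^0$ be a point over $\bar\Q_p$ with coordinates of absolute value $<1$. The series $\tau_N(T)$ has integer coefficients, so it is analytic near $\xi^0$. Then $Q$ divides $P$ in the completed local ring at $\xi^0$, and hence in the algebraic local ring. By coprimality, $Q(\xi^0)\neq0$.

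The function $P/Q$ is invariant under conjugation. So Lemma \ref{spec} shows that $(G_T,F)$ has rational torsion, and Proposition \ref{rigid} gives $j(G_T)=F$. If $T$ is also Milnor-trivial, then $j(\lambda_i)=1$, and $T$ is boundary by Lemma \ref{bd}. \qed

\subsection{Proofs of Theorems \ref{main} and \ref{ft}}
\begin{proposition}\label{same}
Suppose that $T$ and $T'$ have the same Milnor invariants and that $\tau_N(T)=\tau_N(T')$ for all $N$. Then the conclusion of Theorem \ref{ft} holds.
\end{proposition}
\begin{proof}
Let $j,j'$ be the maps of $G_T,G_{T'}$ to $\hat F$, and let $A,A'$ be their matrices. The composite $F\to G_{T'}\to F'$ is an isomorphism on $H_1$. So it identifies $\hat F$ with the pro-$p$ completion of $F'$. Under this identification, $\pi'=j'$ and $F'=j'(G_{T'})$.

Form the group
\[
G''=\langle F',y_1,\ldots,y_m\mid r_1,\ldots,r_m\rangle
\]
from the presentation of $G_T$, by replacing each $x_i$ with the word $\pi'(x_i)\in F'$. Then $(G'',F')$ is a balanced extension whose matrix is the image of $A$. The composite $G_T\to G''\to\hat F$ is $j$.

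Let $\rho$ be an $N$-dimensional continuous representation of $\hat F$ over a finite extension of $\Q_p$. Lemma \ref{spec}, applied to $T$ and $T'$, gives
\[
\det(\rho j)(A)=\pm\det\rho(g)\cdot\det(\rho\pi')(A'),
\]
where $g\in F$ and the sign do not depend on $\rho$. The matrix $\pi'(A')$ has entries in $\Z F'$. So the right hand side is a regular function of $\rho|_{F'}$, defined over $\Q$. Thus $(G'',F')$ has rational torsion, and Proposition \ref{rigid} gives $j(G_T)\subset F'$.

The group $j(G_T)$ is therefore free. Its abelianization is a quotient of $H_1(G_T)=\Z^n$ and maps onto $H_1(F')=\Z^n$, so its rank is $n$. We can now exchange the roles of $T$ and $T'$, which gives $F'\subset j(G_T)$. Hence $\pi=j$ is an epimorphism onto $F'$. It agrees with $\pi'$ on the $x_i$ by construction, and on the $\lambda_i$ because the Milnor invariants agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ft}]
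The Milnor invariants are of finite type, and so are the coefficients of $\log\tau_N$ by Lemma \ref{fin}. Apply Proposition \ref{same}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) If $T'$ is boundary, then it is Milnor-trivial and all $\tau_N(T')$ are rational, by Theorem \ref{crit}. By Proposition \ref{sl}, the same is true of $T$. So $T$ is boundary, again by Theorem \ref{crit}.

(ii) Let $\pi'\co G_{T'}\to F'$ be induced by an epimorphism of the group of $\cl(T')$ onto a free group of rank $n$. The element $\pi'(x_i)$ is primitive in homology, so it generates its own centralizer. This centralizer contains $\pi'(\lambda_i)$. As the framing is $0$, we get $\pi'(\lambda_i)=1$. Thus $T'$ is Milnor-trivial.

By Propositions \ref{sl} and \ref{same}, there is an epimorphism $\pi\co G_T\to F'$ with $\pi(x_i)=\pi'(x_i)$ and $\pi(\lambda_i)=1$. It factors through the group of $\cl(T)$, so $\cl(T)$ is a homology boundary link.

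If $\cl(T')$ is a boundary link, we can choose $\pi'$ so that some conjugates of the $\pi'(x_i)$ form a basis of $F'$. Since $\pi$ is onto, these conjugates are the images of meridians of $\cl(T)$. Hence $\cl(T)$ is a boundary link.
\end{proof}

\subsection{Proof of Corollary \ref{free}}
Suppose that $G_T$ and $G_{T'}$ are free, necessarily of rank $n$, and that the finite type invariants agree. Apply Theorem \ref{ft} with $\pi'$ the identity. The epimorphism $\pi\co G_T\to G_{T'}$ is an isomorphism, since free groups of finite rank are Hopfian. It commutes with the maps from $\pi_1(\partial E_T)=\pi_1(\partial E_{T'})$.

Both exteriors are irreducible with free fundamental group, so they are handlebodies. The same curves on their common boundary are null-homotopic in both. By Dehn's lemma, the identification of the boundaries extends to a homeomorphism $E_T\to E_{T'}$. This extends to a homeomorphism of the cube which fixes the boundary and takes $T$ to $T'$. Such a homeomorphism is isotopic to the identity relative to the boundary. \qed

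\end{document}
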